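\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Eigenvalue process on $k$-tuples at arbitrary angles]{The Eigenvalue Point Process for Permutation Representations on $k$-tuples at Arbitrary Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an Ewens permutation of $\{1,\dots,n\}$ act on $k$-tuples of distinct integers. Tsou found the microscopic limit of its eigenvalue point process at irrational angles of finite irrationality measure. We determine the behavior at every irrational angle. After one atom at a deterministic location is deleted, the process always converges to Tsou's limit. The atom is asymptotically independent of the rest, and we find the law of its mass. The full process converges if and only if the continued fraction denominators satisfy $\log q_{j+1}=o(\tau_k(q_j))$, where $\tau_k(q)$ is the expected number of random integers needed for some $k$ of them to have least common multiple divisible by $q$. We express this condition through finite divisor sums, show that it becomes strictly stronger as $k$ grows, and extend it to moving angles and to all irreducible representations with first row of length $n-k$.
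\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a permutation matrix are roots of unity, so their local statistics depend on the arithmetic of the point at which they are observed. Wieand \cite{wieand} proved Gaussian fluctuations for the number of eigenvalues in a fixed arc. Najnudel and Nikeghbali \cite{NN} found microscopic limits for permutation matrices with randomized entries. Without randomization, limit theorems at an irrational angle have commonly required a polynomial Diophantine bound, as in the work of Hambly, Keevash, O'Connell and Stark \cite{HKOS} and of Bahier \cite{bahier} on characteristic polynomials. Cook and Zeitouni \cite{CZ} handled the dependence on the angle by means of major and minor arcs. The closest predecessor of this paper is Tsou's study \cite{tsou} of the representation $\rho_{n,k}$ of $\mathfrak S_n$ on ordered $k$-tuples of distinct elements of $[n]=\{1,\dots,n\}$.

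Fix $k\ge1$ and $\theta>0$; implied constants may depend on both. Let $\sigma\in\mathfrak S_n$ have the Ewens distribution, which weights a permutation by $\theta$ raised to its number of cycles. The eigenangles of $\rho_{n,k}(\sigma)$, magnified around $\alpha\in\mathbb R$, form the point process
\[
\fE^\alpha_{n,k}=\sum_{\mathcal O}\sum_{j\in\Z}\delta_{n^k(j/|\mathcal O|-\alpha)},
\]
where $\mathcal O$ runs over the orbits of $\sigma$ on $k$-tuples. Weak convergence $\xi_n\to\xi$ of point processes means that $\int f\,d\xi_n\to\int f\,d\xi$ in distribution for every $f\in C_c(\mathbb R)$.

To describe the limit, let $y_1,y_2,\dots$ be independent Haar distributed elements of $\widehat\Z=\prod_p\Z_p$, which we call \emph{random integers}. Each $y_i$ is uniform modulo every positive integer, and the valuations $v_p(y_i)$ are independent with $\PP\{v_p(y_i)\ge a\}=p^{-a}$. For a finite family $y_I=(y_i)_{i\in I}$ put
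\[
g(y_I)=\prod_p p^{\sum_{i\in I}v_p(y_i)-\max_{i\in I}v_p(y_i)}.
\]
This is finite almost surely. For ordinary integers it is the product divided by the least common multiple. Let $(V_i)$ have the $GEM(\theta)$ law, put $V_I=\prod_{i\in I}V_i$, and let the $U_I$ be uniform on $[0,1]$, with $(y_i)$, $(V_i)$ and all the $U_I$ independent. Define
\begin{equation}\label{limit}
\fE^*_{\infty,k}=k!\sum_{I\subset\mathbb N,\ |I|=k}g(y_I)\sum_{j\in\Z}\delta_{(j+U_I)g(y_I)/V_I}.
\end{equation}
Its mean measure is at most Lebesgue measure, since $k!\sum_IV_I\le1$.

The main theorem of \cite{tsou} (Theorem 1.2 there) states that $\fE^\alpha_{n,k}\to\fE^*_{\infty,k}$ if $\alpha$ is irrational with finite irrationality measure. In terms of the denominators $q_j$ of the convergents of $\alpha$, the hypothesis is $\log q_{j+1}=O(\log q_j)$. Liouville numbers are left open, and a good limit theory for all of them is considered doubtful \cite[Remark 1.4]{tsou}. We settle this case by means of the following arithmetic function.

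\begin{definition}
A nonempty family of integers, ordinary or random, \emph{covers} $q$ if every prime power dividing $q$ divides one of its members. Let $W_k(q)$ be the least $N$ such that some family of at most $k$ of $y_1,\dots,y_N$ covers $q$. The \emph{covering time} of $q$ is $\tau_k(q)=\EE[W_k(q)]$.
\end{definition}

Thus $\tau_1(q)=q$, and $\tau_k(q)=q$ for all $k$ if $q$ is a prime power. On the other hand, $\tau_k(q)\asymp q^{1/k}$ if $q$ is a product of $k$ distinct primes of comparable size. Our main result is the following.

\begin{theorem}\label{T:main}
Let $\alpha$ be irrational. The following are equivalent.
\begin{enumerate}
\item[(i)] $\fE^\alpha_{n,k}\to\fE^*_{\infty,k}$ weakly.
\item[(ii)] $\fE^\alpha_{n,k}$ converges weakly to some point process.
\item[(iii)] $\log q_{j+1}=o(\tau_k(q_j))$ as $j\to\infty$.
\end{enumerate}
\end{theorem}

When (iii) fails, a single atom is responsible. To describe its mass, define
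\[
\fM_k(q,N)=k!\sum_{I\subset[\lfloor N\rfloor],\ |I|=k}g(y_I)\,\one(y_I\text{ covers }q).
\]
We allow the angle to depend on $n$, and write $\|\cdot\|$ for the distance to $\Z$. Let $Q=(\log n)^{k+1}$. Let $\gamma_n$ be a fraction nearest to $\alpha_n$ among those with denominator at most $Q$, and let $d_n$ be its denominator in lowest terms. Put
\[
x_n=n^k(\gamma_n-\alpha_n),\qquad M_n=\fE^{\alpha_n}_{n,k}(\{x_n\}).
\]

\begin{theorem}\label{T:structure}
Suppose that
\begin{equation}\label{minor}
n^k\|h\alpha_n\|\to\infty\quad\text{for every integer }h\ge1,
\end{equation}
as is the case for every fixed irrational angle. Then $\widetilde\fE_n:=\fE^{\alpha_n}_{n,k}-M_n\delta_{x_n}$ converges weakly to $\fE^*_{\infty,k}$. Moreover, for every $f\in C_c(\mathbb R)$, bounded continuous $\phi$ and integer $K\ge0$,
\[
\EE\Big[\phi\Big(\int f\,d\widetilde\fE_n\Big)\one(M_n\ge K)\Big]
=\EE\Big[\phi\Big(\int f\,d\fE^*_{\infty,k}\Big)\Big]\,\PP\{\fM_k(d_n,\theta\log n)\ge K\}+o(1).
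\]
\end{theorem}

\begin{remark}
This identifies all subsequential limits. If $|x_n|\to\infty$, the limit is $\fE^*_{\infty,k}$. If $x_n\to x$ and $\fM_k(d_n,\theta\log n)\to M$ in law on $\{0,1,\dots,\infty\}$, it is $\fE^*_{\infty,k}+M\delta_x$ with $M$ independent of $\fE^*_{\infty,k}$; here $M=\infty$ means that the mass near $x$ diverges. If \eqref{minor} fails, then along a subsequence the process is a bounded translate of the process at a fixed rational angle, which is treated in \cite[Section 9]{tsou}.
\end{remark}

Since bounded intervals are continuity sets for $\fE^*_{\infty,k}$, the cases $K=0,1$ give the gap probability.

\begin{corollary}
Assume \eqref{minor}, and let $P^\theta_k(a,b)=\PP\{\fE^*_{\infty,k}(a,b)=0\}$. Then
\[
\PP\{\fE^{\alpha_n}_{n,k}(a,b)=0\}=P^\theta_k(a,b)\Big(1-\one(a<x_n<b)\,\PP\{W_k(d_n)\le\theta\log n\}\Big)+o(1).
\]
\end{corollary}

For a partition $\lambda$ of $k$, let $f^\lambda=\dim S^\lambda$. Let $\fE^\alpha_{n,\lambda}$ be the eigenangle process of $\sigma$ in the irreducible representation $S^{(n-k,\lambda)}$, again at scale $n^k$. The hook shape $\lambda=(1^k)$ appears in \cite[Remark 6.2]{tsou}, for $\alpha$ of finite irrationality measure.

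\begin{theorem}\label{T:moving}
For any real sequence $(\alpha_n)$ and any partition $\lambda$ of $k$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\fE^{\alpha_n}_{n,k}\to\fE^*_{\infty,k}$ weakly.
\item[(ii)] $\fE^{\alpha_n}_{n,\lambda}\to\frac{f^\lambda}{k!}\fE^*_{\infty,k}$ weakly.
\item[(iii)] For every $T>0$,
\begin{equation}\label{criterion}
\frac1{\log n}\min\big\{\tau_k(q):|\alpha_n-a/q|\le Tn^{-k}\text{ for some }a\in\Z\big\}\to\infty.
\end{equation}
\end{enumerate}
\end{theorem}

We next make the criterion explicit. The letter $P$ denotes a prime power, and $d\,\|\,q$ means that $d\mid q$ and $\gcd(d,q/d)=1$. Let $\omega(q)$ be the number of distinct prime factors of $q$, and let $\varphi^*(d)=\prod_{P\|d}(P-1)$. Let $b_k(q)$ be the minimum of $\max_id_i$ over factorizations $q=d_1\cdots d_k$ into pairwise coprime positive integers.

\begin{definition}
Put $S_0(q,N)=\one(q=1)$, and recursively
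\[
S_k(q,N)=\sum_{s=1}^k\Big(\frac Nq\Big)^s\sideset{}{^*}\sum_{d_1,\dots,d_s\|q}\varphi^*(d_1)\cdots\varphi^*(d_s).
\]
The star requires that $S_{k-|I|}(\gcd(d_i:i\in I),N)\ge1$ hold for $I=[s]$ and for no other nonempty $I\subset[s]$.
\end{definition}

For example, $S_1(q,N)=N/q$ and
\[
S_2(q,N)=\frac Nq\sum_{d\|q,\ d\le N}\varphi^*(d)+\frac{N^2}{q^2}\sum_{\substack{d,d'\|q,\ \gcd(d,d')=1\\ d,d'>N}}\varphi^*(d)\varphi^*(d').
\]

\begin{theorem}\label{T:tau}
Let $q>1$ and $\Sigma(q)=(\sum_{P\|q}\log^2P)^{1/2}$.
\begin{enumerate}
\item[(a)] $2^{-\omega(q)-2}b_k(q)\le\tau_k(q)\le k\,b_k(q)$. In particular, $\tau_k(q)=b_k(q)^{1+o(1)}$.
\item[(b)] $(q/k^{\omega(q)})^{1/k}\ll\tau_k(q)\le(q/k^{\omega(q)})^{1/k}e^{O(\Sigma(q))}$.
\item[(c)] $\PP\{W_k(q)\le N\}\asymp\min(1,S_k(q,N))$ for integers $N\ge k$. Hence condition (iii) of Theorem \ref{T:main} is equivalent to $S_k(q_j,\lceil\log q_{j+1}\rceil)\to0$.
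\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:examples}
Let $\mathcal G_k$ be the set of irrational $\alpha$ for which $\fE^\alpha_{n,k}$ converges.
\begin{enumerate}
\item[(a)] Put $\Phi_c(q)=q^{1/k}\exp(-c\log q/\log\log q)$. If $c>(\log k)/k$ and $\log q_{j+1}\le\Phi_c(q_j)$ for all large $j$, then $\alpha\in\mathcal G_k$. For $k\ge2$, this is false for every $0<c<(\log k)/k$.
\item[(b)] $\mathcal G_1\supsetneq\mathcal G_2\supsetneq\mathcal G_3\supsetneq\cdots$, and $\bigcap_k\mathcal G_k$ contains Liouville numbers.
\end{enumerate}
\end{corollary}

As in \cite{tsou}, we separate a bounded number of long cycles from the rest. The remainder is treated differently. Instead of sieving and estimating discrepancies, we use a lattice point argument which shows, uniformly in the angle, that the other cycles are unlikely to place an eigenangle in the window except at its simplest fraction (Theorem \ref{T:technical}). That fraction is studied in Sections \ref{S:cover} and \ref{S:mult}. Section \ref{S:equi} treats the long cycles. Section \ref{S:main} proves the results on $\rho_{n,k}$ assuming Theorem \ref{T:technical}, whose proof is in Section \ref{S:technical}. The last two sections deal with irreducible representations and with the size of $\tau_k$.

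\section{Cycle length statistics}

We collect standard facts about the Ewens measure; see \cite{ABTbook}. Put
\[
\psi_n(m)=\frac{n!\,\Gamma(n-m+\theta)}{(n-m)!\,\Gamma(n+\theta)}.
\]
For fixed $\kappa>0$, we have $\psi_n(m)=(1+o(1))(1-m/n)^{\theta-1}\ll_\kappa1$ uniformly for $m\le(1-\kappa)n$. Choosing $s$ cycles and then permuting the remaining points gives the following form of Watterson's moment formula. Let $\sigma^{(n')}$ be an Ewens permutation of $n'$ points, and let $F\ge0$ depend on its last argument only through the cycle type. Then
\begin{equation}\label{palm}
\EE\sum_{c_1,\dots,c_s}F(|c_1|,\dots,|c_s|;\sigma\setminus\{c_1,\dots,c_s\})
=\sum_{m=m_1+\dots+m_s\le n}\frac{\theta^s\psi_n(m)}{m_1\cdots m_s}\,\EE F(m_1,\dots,m_s;\sigma^{(n-m)}),
\end{equation}
where the left sum is over ordered tuples of distinct cycles.

Order the cycles by their least elements, and call their lengths $A_1,A_2,\dots$. For $a=a_1+\dots+a_r<n$,
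\begin{equation}\label{gem}
\PP\{A_1=a_1,\dots,A_r=a_r\}=\frac{\theta^r\psi_n(a)}{\prod_{i=0}^{r-1}(n-a_1-\dots-a_i)},
\end{equation}
and given this event the other cycles form an Ewens permutation of $n-a$ points. Multiplied by $n^r$, the right side converges to the continuous density of $(V_1,\dots,V_r)$, locally uniformly on the open simplex.

By Kingman's theorem, the ranked cycle lengths divided by $n$ converge in law to the ranked $V_i$, which are all positive and sum to $1$. Let $G_\kappa$ be the event that the $k$ longest cycles have total length at most $(1-\kappa)n$. Then
\begin{equation}\label{G}
\lim_{\kappa\to0}\liminf_{n\to\infty}\PP(G_\kappa)=1.
\end{equation}
Also, the number of cycles of length at least $k$ tends to infinity in probability.

\begin{proposition}[Arratia, Barbour, Tavar\'e \cite{ABT}]\label{P:poisson}
For $b\le n/2$, the numbers of cycles of lengths $1,\dots,b$ are within total variation distance $O(b/n)$ of independent Poisson variables with means $\theta/1,\dots,\theta/b$.
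\end{proposition}

We say that a set of cycles covers $q$ if their lengths do. The orbit of a tuple has length equal to the least common multiple of the lengths of the cycles it meets. Hence a fraction with reduced denominator $q$ is an eigenangle if and only if some set of at most $k$ cycles covers $q$. A set of $k$ cycles with lengths $m_I$ accounts for exactly $k!\,g(m_I)$ orbits of tuples that meet all of them.

\section{Covering times for random integers}\label{S:cover}

Let $R_N$ be the number of $k$-subsets $I\subset[N]$ such that $y_I$ covers $q$.

\begin{lemma}\label{L:cover}
For positive integers $q,t,N,s,K$, the following hold.
\begin{enumerate}
\item[(a)] $\tau_{k+1}(q)\le\tau_k(q)\le\tau_k(qt)\le t\,\tau_k(q)$.
\item[(b)] If $N\ge k$, then $\min(1,N/\tau_k(q))^k\ll\PP\{W_k(q)\le N\}\le N/\tau_k(q)$.
\item[(c)] $\PP\{W_k(q)\le N\}\le N^kk^{\omega(q)}/q$, and $\tau_k(q)\gg(q/k^{\omega(q)})^{1/k}=q^{1/k-o(1)}$.
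\item[(d)] $\PP\{R_N<K,\ R_{N+s}>R_N\}\le skK/(N+1)$. This also holds for $N=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only the last inequality needs proof. Keep the $y_i$ that are divisible by $t$. Their quotients by $t$ are independent random integers, independent of the positions kept. If some of these quotients cover $q$, the corresponding $y_i$ cover $qt$.

(b) Cutting the sequence into blocks of length $N$ gives $\tau_k(q)\le N/\PP\{W_k(q)\le N\}$. For $N'\ge N\ge k$, passing to a uniformly random $N$-subset of $[N']$ gives
\begin{equation}\label{subsample}
\PP\{W_k(q)\le N\}\ge\binom Nk\binom{N'}k^{-1}\PP\{W_k(q)\le N'\}.
\end{equation}
Take $N'=\max(N,\lceil2\tau_k(q)\rceil)$ and use Markov's inequality.

(c) There are $k^{\omega(q)}$ coprime factorizations $q=d_1\cdots d_k$. For each of them and each $(i_1,\dots,i_k)\in[N]^k$, the probability that $d_l\mid y_{i_l}$ for all $l$ is $1/q$. The second claim follows because $\PP\{W_k(q)\le2\tau_k(q)\}\ge1/2$.

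(d) Call $i\in[m]$ pivotal if it lies in a covering $k$-subset of $[m]$ and fewer than $K$ such subsets avoid it. Select any $\min(K,R_m)$ covering $k$-subsets. Every pivotal index lies in one of them, so at most $kK$ indices are pivotal. By exchangeability, $m$ is pivotal in $[m]$ with probability at most $kK/m$. On the event in (d), this happens for the first $m>N$ with $R_m>R_N$. Sum over $N<m\le N+s$.
\end{proof}

\section{Multiplicity of a rational eigenangle}\label{S:mult}

Let $M_n(q)$ be the number of orbits on $k$-tuples whose length is divisible by $q$. This is the multiplicity of every fraction with reduced denominator $q$, so $M_n=M_n(d_n)$.

\begin{proposition}\label{P:mult}
Fix $K,r\ge1$. Uniformly in $q\ge1$ and in functions $F$ with $|F|\le1$,
\[
\EE\big[F(A_1,\dots,A_r)\one(M_n(q)\ge K)\big]=\EE[F(A_1,\dots,A_r)]\,\PP\{\fM_k(q,\theta\log n)\ge K\}+o(1).
\]
Moreover, $\PP\{M_n(q)>0\}=o(1)$ uniformly for $q>Q$.
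\end{proposition}

\begin{proof}
\emph{Step 1: large $q$.} By \eqref{palm} and a union bound over coprime factorizations of $q$,
\[
\PP(\{M_n(q)>0\}\cap G_\kappa)\ll_\kappa k^{\omega(q)}(\log n)^k/q.
\]
The right side tends to $0$ uniformly for $q>Q$. By Lemma \ref{L:cover}(c), it also bounds $\PP\{\fM_k(q,\theta\log n)>0\}$ up to a constant. With \eqref{G}, this settles the range $q>Q$. From now on $q\le Q$.

\emph{Step 2: the Poisson model.} Put $u=\lceil Q^3\rceil$ and $v=\lfloor n/\log n\rfloor$. Call a length or a cycle \emph{middle} if the length lies in $(u,v]$, and \emph{outer} otherwise. Let $\nu$ be Poisson with mean
\[
\Lambda=\theta\sum_{u<j\le v}\frac1j=\theta\log n+O(\log\log n).
\]
Independently, let $j_1,j_2,\dots$ be i.i.d.\ with law proportional to $1/j$ on $(u,v]$. By Proposition \ref{P:poisson}, for $\kappa n\le n'\le n$ the multiset of middle lengths of $\sigma^{(n')}$ is within total variation distance $O_\kappa(1/\log n)$ of $\{j_1,\dots,j_\nu\}$.

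For a modulus $m\le u$, the sums of $1/j$ over the middle lengths in two residue classes differ by at most $1/u$, since the classes interlace. Thus there is a coupling, with $(y_i)$ independent of $\nu$, such that
\begin{equation}\label{couple}
\PP\{j_i\equiv y_i\ (\mathrm{mod}\ m)\text{ for all }i\le\nu\}=1-O(m/u).
\end{equation}

\emph{Step 3: discarding outer cycles.} For $d\mid q$ we claim that
\begin{equation}\label{outer}
\sum_{\substack{m\le n\text{ outer}\\ \gcd(m,q)=d}}\frac1m\ll\frac{\varphi(q/d)}q\log\log n=\PP\{\gcd(y_1,q)=d\}\log\log n,
\end{equation}
where $\varphi$ is Euler's function. Indeed, the terms with $m\le u$ contribute at most
\[
\frac1d\prod_{p\le u,\ p\nmid q/d}\Big(1-\frac1p\Big)^{-1}=\frac{\varphi(q/d)}q\prod_{p\le u}\Big(1-\frac1p\Big)^{-1}\ll\frac{\varphi(q/d)}q\log u
\]
by Mertens' theorem. For $m>v$, each of the $\varphi(q/d)$ relevant classes modulo $q$ contributes at most $1/v+q^{-1}\log(n/v)$.

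Let $R$ be the number of $k$-sets of middle cycles that cover $q$. Let $B$ be the event that $R<K$ and some covering $k$-set contains an outer cycle. Apply \eqref{palm} to the $s\ge1$ outer cycles of such a set, and apply Step 2 with modulus $q$ to the remaining permutation. The outer lengths matter only through their greatest common divisors with $q$. So \eqref{outer} lets us replace them by $y_{\nu+1},\dots,y_{\nu+s}$, at the cost of a factor $O((\log\log n)^s)$. By Lemma \ref{L:cover}(d) and $\EE[1/(\nu+1)]\le1/\Lambda$,
\[
\PP(B\cap G_\kappa)\ll_\kappa\sum_{s=1}^k(\log\log n)^s\Big(\PP\{R_\nu<K,\ R_{\nu+s}>R_\nu\}+\frac1{\log n}\Big)\ll_K\frac{(\log\log n)^k}{\log n}.
\]
Hence $\PP(B)=o(1)$.

Let $M'$ be the sum of $k!\,g$ over the covering $k$-sets of middle cycles. Then $M_n(q)\ge M'\ge R$. Suppose that $R<K$, that $B$ fails, and that $\sigma$ has at least $K+k$ cycles. Then no set of fewer than $k$ cycles covers $q$, as it would extend to more than $K$ covering $k$-sets. So $M_n(q)=M'$ in this case. Consequently
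\[
\PP\{\min(M_n(q),K)\ne\min(M',K)\}=o(1).
\]

By \eqref{gem}, the event that $\min_{i\le r}A_i>v$ and $A_1+\dots+A_r\le(1-\kappa)n$ has probability tending to $1$ as $n\to\infty$ and then $\kappa\to0$. On this event, Step 2 applies to the conditional law of the middle lengths given $A_1,\dots,A_r$. It therefore remains to prove that
\begin{equation}\label{remains}
\PP\{M''\ge K\}=\PP\{\fM_k(q,\theta\log n)\ge K\}+o(1),
\end{equation}
where $M''$ is defined like $M'$ from $j_1,\dots,j_\nu$.

\emph{Step 4: the weights $g$.} Fix $z\ge\max(K,2)$ and put $m=q\prod_{p\le z}p^z$. Let $g_m$ denote $g$ evaluated after each entry is replaced by its greatest common divisor with $m$. For $p\mid m$, this replacement either leaves the exponent of $p$ in $g$ unchanged or leaves it at least $v_p(m)$, and $p^{v_p(m)}\ge K$. Thus $\min(g,K)=\min(g_m,K)$ unless a prime $p\nmid m$ divides two entries.

Condition on $\nu$ and on the residues modulo $m$, which determine the covering sets. If there are at least $K$ such sets, then $M''\ge K$ whether we use $g$ or $g_m$. Otherwise only $O(K)$ pairs of entries matter. For $p\nmid m$, summing $1/j$ over a progression modulo $pm$ shows that
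\[
\PP\{p\mid j_i\ \big|\ j_i\bmod m\}\ll\frac1p+\frac m{\max(u,p)}.
\]
So some prime $p\nmid m$ divides both entries of a given pair with conditional probability $O(1/z+m^2/u)=O(1/z)+o(1)$. For the $y_i$, this probability is $O(1/z)$.

Thus, outside events of probability $O(K/z)+o(1)$, the variables $\min(M'',K)$ and $\min(\fM_k(q,\nu),K)$ are the same function of the respective residues modulo $m$. Using \eqref{couple} and then letting $z\to\infty$, we obtain \eqref{remains} with $\nu$ in place of $\theta\log n$.

Finally, $|\nu-\theta\log n|\le(\log n)^{2/3}$ with probability $1-o(1)$, and $\fM_k(q,N)\ge R_N$. Lemma \ref{L:cover}(d) therefore allows us to replace $\nu$ by $\theta\log n$.
\end{proof}

\section{Recurrence and equidistribution of products}\label{S:equi}

The following is a multilinear form of a classical lemma of Vinogradov; compare \cite[Section 1.1]{tao}. We include a proof because we need it for boxes of all shapes.

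\begin{lemma}\label{L:vinogradov}
Let $s\ge0$, and let $N_1,\dots,N_s$ be positive integers with product $N$. Let $0<\eta\le1$, $H=(4/\eta)^{2^s-1}$ and $0<\delta<1/(4H)$. Suppose that $\|\beta m_1\cdots m_s\|\le\delta$ for at least $\eta N$ tuples in $[N_1]\times\dots\times[N_s]$. Then $\|h\beta\|\le H\delta/N$ for some integer $1\le h\le H$.
\end{lemma}

\begin{proof}
We start with one variable. Suppose that $\|\beta m\|\le\delta$ for exactly $b$ integers $m\in[L]$, where $b>8\delta L$. They give $b$ points of the unimodular lattice $\{(m,m\beta-a):m,a\in\Z\}$ in $[1,L]\times[-\delta,\delta]$. If these points and the origin were not collinear, then $b\ge2$, and Pick's theorem would give $2\delta L\ge(b-1)/2\ge b/4$, a contradiction. They are therefore distinct positive multiples of one lattice vector. One multiplier is at least $b$, so
\begin{equation}\label{onevar}
\|h\beta\|\le\delta/b\quad\text{for some }1\le h\le L/b.
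\end{equation}

Now use induction on $s$, the case $s=0$ being trivial. For $s\ge1$ we have $8\delta<\eta/2$. A proportion at least $\eta/2$ of the tuples $(m_1,\dots,m_{s-1})$ admit at least $\eta N_s/2$ suitable values of $m_s$. For each of them, \eqref{onevar} gives $h_1\le2/\eta$ with
\[
\|h_1\beta m_1\cdots m_{s-1}\|\le\delta':=2\delta/(\eta N_s).
\]
One value of $h_1$ works for a proportion at least $\eta'=\eta^2/4$ of all tuples. Put $H'=(4/\eta')^{2^{s-1}-1}=\eta H/4$. Then $H'\delta'=H\delta/(2N_s)<1/4$. By induction, there is $h_2\le H'$ with $\|h_1h_2\beta\|\le H'\delta'N_s/N\le H\delta/N$. Since $h_1h_2\le H$, the proof is complete.
\end{proof}

For a $k$-subset $I\subset[r]$, write $A_I=(A_i)_{i\in I}$ and $\ell_I=\lcm(A_I)$. For a fixed irrational angle and ranked cycles, the next result is essentially \cite[Corollary 6.1]{tsou}.

\begin{proposition}\label{P:long}
Assume \eqref{minor} and fix $r\ge k$. With $I$ ranging over the $k$-subsets of $[r]$,
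\[
\big((A_i/n)_{i\le r},\ (g(A_I))_I,\ (-\alpha_n\ell_I\bmod1)_I\big)\xrightarrow{d}\big((V_i)_{i\le r},\ (g(y_I))_I,\ (U_I\bmod 1)_I\big).
\]
\end{proposition}

\begin{proof}
Approximate the limiting density in \eqref{gem} in $L^1$ by step functions. It then suffices to treat the case where $(V_i)_{i\le r}$ is uniform on a fixed box in the open simplex, and $(A_i)_{i\le r}$ is uniform on the integer points of its dilate by $n$.

Put $D=\prod_{p\le z}p^z$, and define $g_D$ as in Step 4 above. We have $g(A_I)=g_D(A_I)$ for all $I$ unless a prime $p>z$ divides two of the $A_i$, or $p^z$ divides some $A_i$ with $p\le z$. This has probability
\[
\ll\sum_{p>z}p^{-2}+\sum_pp^{-z},
\]
with a constant depending on $r$ and the box. It tends to $0$ as $z\to\infty$, and the same is true for the $y_i$. We may therefore replace $g$ by $g_D$, and $\ell_I$ by $\prod_{i\in I}A_i/g_D(A_I)$.

The vector $(A_i/n)$ and the residues $(A_i\bmod D)$ are asymptotically independent and uniform. Condition on a fixed sub-box and on the residues, and write $A_i=a_i+Dw_i$. The $w_i$ are independent and uniform on intervals of length $\asymp n$, and the $g_D(A_I)$ are now constants dividing $D^k$. Put $e(x)=e^{2\pi ix}$. By Weyl's criterion, we must show that
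\[
E:=\EE\,e\Big(\alpha_n\sum_I\frac{h_I}{g_D(A_I)}\prod_{i\in I}(a_i+Dw_i)\Big)\to0
\]
for integers $h_I$ that are not all zero. We may assume that $h_{[k]}\ne0$. The coefficient $\beta$ of $w_1\cdots w_k$ is a fixed nonzero integer multiple of $\alpha_n$, and every other monomial omits one of $w_1,\dots,w_k$.

Fix the other variables and apply the Cauchy--Schwarz inequality once in each of $w_1,\dots,w_k$. With $w_i'$ independent copies and $t_i=w_i-w_i'$, this gives
\[
|E|^{2^k}\le\EE\,e(\beta t_1\cdots t_k)\ll\EE\min\big(1,(n\|\beta t_1\cdots t_{k-1}\|)^{-2}\big).
\]
Suppose that the right side is bounded below along a subsequence. Each $|t_i|$ is at most $n$, and takes any given value with probability $O(1/n)$. So there are constants $C,\eta>0$ such that $\|\beta m_1\cdots m_{k-1}\|\le C/n$ for at least $\eta n^{k-1}$ tuples in $[n]^{k-1}$. Lemma \ref{L:vinogradov} gives a bounded $h\ge1$ with $\|h\beta\|\ll n^{-k}$. This contradicts \eqref{minor}.
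\end{proof}

\section{Eigenvalue process for $\rho_{n,k}$ at arbitrary angles}\label{S:main}

We use the following estimate, which is proved in the next section. It involves no condition on the angle.

\begin{theorem}\label{T:technical}
Let $J=[\alpha-Tn^{-k},\alpha+Tn^{-k}]$, and let $\gamma^*$ be a fraction of least denominator in $J$. Let $B_\varepsilon$ be the event that there are $s\le k$ distinct cycles whose lengths satisfy $m_1\cdots m_s\le\varepsilon n^k$ and $m_1\cdots m_s\gamma\in\Z$ for some $\gamma\in J\setminus\{\gamma^*\}$. Then, uniformly in $\alpha$ and $n$,
\[
\PP(B_\varepsilon\cap G_\kappa)\ll_{\kappa,T}\varepsilon^{c/2},\qquad c=1/(2^k-1).
\]
\end{theorem}

We also record a simple fact. If $\xi_n\to\xi$ weakly and the mean measure of $\xi$ is at most Lebesgue measure, then
\begin{equation}\label{noatom}
\PP\{\xi_n(\{z_n\})>0\}\to0\quad\text{for every bounded deterministic sequence }(z_n).
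\end{equation}
Indeed, along a subsequence with $z_n\to z$, the upper limit is at most $\EE\,\xi[z-\varepsilon,z+\varepsilon]\le2\varepsilon$.

\begin{proof}[Proof of Theorem \ref{T:structure}]
Let $f$ be supported in $[-T,T]$, and let $J_n=[\alpha_n-Tn^{-k},\alpha_n+Tn^{-k}]$. Call a set of at most $k$ cycles \emph{principal} if it consists of exactly $k$ of the first $r$ cycles. The principal sets contribute
\[
\xi_n^r=k!\sum_{I\subset[r],\ |I|=k}g(A_I)\sum_{j\in\Z}\delta_{(j-\alpha_n\ell_I)n^k/\ell_I}
\]
to $\fE^{\alpha_n}_{n,k}$. Let $\xi^r_\infty$ be the part of \eqref{limit} with $I\subset[r]$. Proposition \ref{P:long} and the continuous mapping theorem give $\xi^r_n\to\xi^r_\infty$ weakly. Also $\int f\,d\xi^r_\infty\to\int f\,d\fE^*_{\infty,k}$ almost surely as $r\to\infty$.

Let $\Omega_{n,r}$ be the event that no nonprincipal set of at most $k$ cycles covers the reduced denominator of a fraction in $J_n\setminus\{\gamma_n\}$. We claim that
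\begin{equation}\label{Omega}
\lim_{r\to\infty}\liminf_{n\to\infty}\PP(\Omega_{n,r})=1.
\end{equation}
If $n\ge1/\varepsilon$ and $n-A_1-\dots-A_r\le\varepsilon n$, then the lengths in any nonprincipal set have product at most $\varepsilon n^k$. For fixed $\varepsilon$, this condition has probability tending to $1$ as $n\to\infty$ and then $r\to\infty$, since $\sum V_i=1$. Theorem \ref{T:technical} and \eqref{G} therefore dispose of all fractions other than $\gamma^*$.

For large $n$, the interval $J_n$ contains at most one fraction with denominator at most $Q$, and any such fraction is $\gamma_n$. So if $\gamma^*\ne\gamma_n$, its denominator exceeds $Q$. In that case it is an eigenangle with probability $o(1)$, by Proposition \ref{P:mult}. This proves \eqref{Omega}.

On $\Omega_{n,r}$, the measures $\widetilde\fE_n$ and $\xi_n^r$ agree on $[-T,T]\setminus\{x_n\}$. By \eqref{noatom}, the probability that $|x_n|\le T$ and $\xi_n^r(\{x_n\})>0$ tends to $0$. Hence
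\[
\lim_{r\to\infty}\limsup_{n\to\infty}\PP\Big\{\int f\,d\widetilde\fE_n\ne\int f\,d\xi^r_n\Big\}=0.
\]
Since $\xi_n^r$ is a function of $A_1,\dots,A_r$, Proposition \ref{P:mult} gives
\[
\EE\Big[\phi\Big(\int f\,d\xi_n^r\Big)\one(M_n\ge K)\Big]=\EE\Big[\phi\Big(\int f\,d\xi^r_\infty\Big)\Big]\PP\{\fM_k(d_n,\theta\log n)\ge K\}+o(1).
\]
Let $r\to\infty$.
\end{proof}

\begin{proof}[Proof of (i)$\iff$(iii) in Theorem \ref{T:moving}]
By Proposition \ref{P:mult} with $K=1$,
\begin{equation}\label{hit}
\PP\{M_n(q)>0\}=\PP\{W_k(q)\le\theta\log n\}+o(1)
\end{equation}
uniformly in $q$. Suppose that \eqref{criterion} holds. Then so does \eqref{minor}, since otherwise a window $J_n$ would infinitely often contain a fraction with a fixed denominator. Along any subsequence on which $x_n$ is bounded, $\tau_k(d_n)/\log n\to\infty$. There $\PP\{M_n>0\}\to0$ by \eqref{hit} and Lemma \ref{L:cover}(b). Theorem \ref{T:structure} now gives (i).

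If \eqref{criterion} fails, then for some $T$ and infinitely many $n$ there is a fraction $a/q\in J_n$ with $\tau_k(q)\ll\log n$. By Lemma \ref{L:cover}(a), we may take it in lowest terms. By \eqref{hit} and Lemma \ref{L:cover}(b), it is an eigenangle with probability bounded away from $0$. In view of \eqref{noatom}, (i) fails.
\end{proof}

All these arguments apply equally when $n$ is restricted to a subsequence.

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $p_j/q_j$ be the convergents of $\alpha$. We use three classical facts. First, $1/(2q_{j+1})<|q_j\alpha-p_j|<1/q_{j+1}$. Second, $\|q\alpha\|\ge|q_{j-1}\alpha-p_{j-1}|$ for $1\le q<q_j$. Third, every reduced fraction $a/q$ within $1/(2q^2)$ of $\alpha$ is a convergent.

Suppose that (iii) fails, so that $\tau_k(q_j)\ll\log q_{j+1}$ along a subsequence. For $n=\lfloor q_{j+1}^{1/k}\rfloor$, we have $|\alpha-p_j/q_j|\le n^{-k}$ and $\tau_k(q_j)\ll\log n$. So \eqref{criterion} fails.

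Conversely, suppose that \eqref{criterion} fails. For infinitely many $n$, there is a reduced fraction $a/q$ within $Tn^{-k}$ of $\alpha$ with $\tau_k(q)\ll\log n$. Lemma \ref{L:cover}(c) gives $q\le Q$ for large $n$. Hence $a/q=p_j/q_j$ for some $j$, and $j\to\infty$ because $\alpha$ is irrational. Moreover $q_{j+1}>n^k/(2TQ)$, so $\log q_{j+1}\gg\log n\gg\tau_k(q_j)$. Thus (iii) fails, and we have proved that (i) and (iii) are equivalent.

It remains to show that (ii) implies (i). Take $n=\lceil q_j^{2/k}\rceil$. If $a/q$ is within $Tn^{-k}$ of $\alpha$ and $q<q_j$, then $1/(2q_j)<Tq/q_j^2$. Hence every fraction in the window has denominator $\gg_Tn^{k/2}$. By Lemma \ref{L:cover}(c), \eqref{criterion} holds along this subsequence. So $\fE^*_{\infty,k}$ is always a subsequential limit, and no other limit is possible.
\end{proof}

\section{Bound on the contribution of the remaining cycles}\label{S:technical}

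\begin{lemma}\label{L:two}
Let $N_1,\dots,N_k$ be positive integers with product $N$. Suppose that $[\alpha-\rho,\alpha+\rho]$ contains two distinct fractions with denominators at most $N$. Then the proportion $\eta$ of tuples in $[N_1]\times\dots\times[N_k]$ with $\|\alpha m_1\cdots m_k\|\le\rho N$ is at most $4(4\rho N)^c$, where $c=1/(2^k-1)$.
\end{lemma}

\begin{proof}
Otherwise $H=(4/\eta)^{2^k-1}$ satisfies $4H\rho N<1$. Lemma \ref{L:vinogradov} with $\delta=\rho N$ then gives a fraction $a/h$ with $h\le H$ and $|\alpha-a/h|\le H\rho/h$. Any fraction $b/m$ in the interval with $m\le N$ satisfies
\[
\Big|\frac bm-\frac ah\Big|\le\rho+\frac{H\rho}h\le\frac{2H\rho}h<\frac1{hm}.
\]
It therefore equals $a/h$. This is impossible for two distinct fractions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:technical}]
Call $(m_1,\dots,m_k)\in[n]^k$ \emph{bad} if $m_1\cdots m_k\le\varepsilon n^k$ and $m_1\cdots m_k\gamma\in\Z$ for some $\gamma\in J\setminus\{\gamma^*\}$. Use \eqref{palm}, and pad tuples of fewer than $k$ lengths with ones. This gives
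\[
\PP(B_\varepsilon\cap G_\kappa)\ll_\kappa\sum_{\text{bad}}\frac1{m_1\cdots m_k}.
\]
Split the sum into boxes $N_i/2<m_i\le N_i$, where the $N_i\in[1,2n)$ are powers of $2$. Put $N=\prod N_i$ and $\rho=Tn^{-k}$.

Consider a box that contains a bad tuple. Then $N\le2^k\varepsilon n^k$. Also, $\gamma$ and $\gamma^*$ are distinct fractions in $J$ with denominators at most $N$, by the minimality of the denominator of $\gamma^*$. Every bad tuple in the box satisfies $\|\alpha m_1\cdots m_k\|\le\rho N$. By Lemma \ref{L:two}, the contribution of the box is therefore
\[
\ll_T(N/n^k)^c\ll\varepsilon^{c/2}\prod_{i=1}^k(N_i/n)^{c/2}.
\]
Summing the $k$ geometric series completes the proof.
\end{proof}

\section{Eigenvalue process for irreducible representations}

We use Pieri's rule, Young's rule, and the restriction formula
\[
\operatorname{Res}_{\mathfrak S_a\times\mathfrak S_b}S^\pi=\bigoplus_{\mu\vdash a}S^\mu\boxtimes S^{\pi/\mu};
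\]
see \cite[Chapter 7]{stanley}. Staroletov \cite{star} describes the set of eigenvalues of a permutation in any irreducible representation. We need only the following easy case.

\begin{lemma}\label{L:irrep}
If $\sigma$ has at least $k+1$ cycles of length at least $k$, then every eigenvalue of $\rho_{n,k}(\sigma)$ is an eigenvalue of $\sigma$ on $S^{(n-k,\lambda)}$.
\end{lemma}

\begin{proof}
Take any $k$ cycles, with lengths $m_1,\dots,m_k$, and a further cycle of length $m_0\ge k$. Build the diagram $(n-k,\lambda)$ from a row of $m_0$ boxes as follows. At step $i\le k$, add $m_i-1$ boxes to the first row and one box to the lower rows, so that the lower rows grow to $\lambda$. At the end, add all remaining boxes to the first row.

Since $m_0\ge k$, the single box at step $i$ shares no row or column with the other new boxes. So the skew representation at that step is the permutation representation $\mathbb C^{m_i}$. Hence the restriction of $S^{(n-k,\lambda)}$ to the corresponding Young subgroup contains
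\[
1\boxtimes\mathbb C^{m_1}\boxtimes\dots\boxtimes\mathbb C^{m_k}\boxtimes1.
\]
On this space, $\sigma$ has every root of unity of order dividing $\lcm(m_1,\dots,m_k)$ as an eigenvalue.
\end{proof}

\begin{proof}[Proof of (ii)$\iff$(iii) in Theorem \ref{T:moving}]
If \eqref{criterion} fails, we found in Section \ref{S:main} fractions in $J_n$ that are eigenangles of $\rho_{n,k}(\sigma)$ with probability bounded below. The hypothesis of Lemma \ref{L:irrep} holds with probability $1-o(1)$. So \eqref{noatom} rules out (ii).

Now assume \eqref{criterion}. Then $J_n$ contains no integer for large $n$, and $\PP\{M_n>0,\ |x_n|\le T\}\to0$. Combine this with \eqref{Omega}. With probability tending to $1$ as $n\to\infty$ and then $r\to\infty$, no nonprincipal set of at most $k$ cycles covers the denominator of any fraction in $J_n$. We work on this event.

Let $\mathcal I$ be the representation induced from $S^\lambda\boxtimes1$ on $\mathfrak S_k\times\mathfrak S_{n-k}$. It is a direct sum of spaces of dimension $f^\lambda$, indexed by the $k$-subsets of $[n]$. A permutation that fixes a subset pointwise acts trivially on the corresponding space. So the $\sigma$-orbit of a subset contributes only $\ell$-th roots of unity, where $\ell$ is the least common multiple of the lengths of the cycles it meets.

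If the subset meets $k$ distinct cycles, its orbit has length $\ell$ and contributes each $\ell$-th root of unity exactly $f^\lambda$ times. The principal set of cycles with lengths $A_I$ accounts for $g(A_I)$ such orbits. Thus the eigenangle process of $\mathcal I$ equals $(f^\lambda/k!)\xi^r_n$ on $[-T,T]$.

By Pieri's rule, $\mathcal I$ is the sum of $S^{(n-k,\lambda)}$ and of irreducible representations whose first row is longer than $n-k$. By Young's rule, the latter all occur in $\rho_{n,k-1}$, which is the trivial representation if $k=1$. On our event, $\rho_{n,k-1}(\sigma)$ has no eigenangle in $J_n$. So $\fE^{\alpha_n}_{n,\lambda}=(f^\lambda/k!)\xi_n^r$ on $[-T,T]$. Letting $n\to\infty$ and then $r\to\infty$ proves (ii).
\end{proof}

\section{Explicit estimates for the covering time}

The sum $S_k$ counts minimal families that are likely to be completed to a cover. This idea is related to the expectation thresholds of Kahn and Kalai \cite{KK}, though the proof below uses only the second moment method.

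\begin{proof}[Proof of Theorem \ref{T:tau}]
(a) For a coprime factorization $q=d_1\cdots d_k$, wait for a multiple of each $d_i$. This gives $\tau_k(q)\le\sum d_i$. Conversely, if $W_k(q)\le N$, then some $d\,\|\,q$ with $d\ge b_k(q)$ divides one of $y_1,\dots,y_N$. Thus $\PP\{W_k(q)\le N\}\le N2^{\omega(q)}/b_k(q)$. Take $N=\lfloor2\tau_k(q)\rfloor$. The last assertion follows from $b_k(q)\ge q^{1/k}$ and $2^{\omega(q)}=q^{o(1)}$.

(b) The lower bound is Lemma \ref{L:cover}(c). Write $w=\omega(q)$, $\Sigma=\Sigma(q)$ and $\tilde d=d/k^{\omega(d)}$. Assign each $P\,\|\,q$ independently and uniformly to one of $k$ factors $d_1,\dots,d_k$. Then $\log\tilde d_i$ has mean $k^{-1}\log\tilde q$ and variance $O(\Sigma^2)$. By Chebyshev's inequality, for a suitable constant $C$ the set $\mathcal F$ of assignments with $\max_i\tilde d_i\le\tilde q^{1/k}e^{C\Sigma}$ has at least $k^w/2$ elements.

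Call the product of those $P\,\|\,q$ that divide $y$ the \emph{type} of $y$. Type $d$ has probability
\[
\mu(d)=\frac1d\prod_{P\|q/d}\Big(1-\frac1P\Big)\ge\frac1{(w+1)d}.
\]
Take $k$ independent groups of $N=\lceil(w+1)\tilde q^{1/k}e^{C\Sigma}\rceil$ random integers, and let $Y_i(d)$ count those of type $d$ in group $i$. Put
\[
X=\sum_{(d_i)\in\mathcal F}\prod_{i=1}^k\frac{Y_i(d_i)}{N\mu(d_i)}.
\]
Then $\EE X=|\mathcal F|$ and
\[
\EE X^2\le\sum_{(d_i),(d_i')\in\mathcal F}\prod_{i=1}^k\Big(1+\frac{\one(d_i=d_i')}{N\mu(d_i)}\Big).
\]
Given $(d_i)$ and $I\subset[k]$, at most $2|\mathcal F|\prod_{i\in I}k^{-\omega(d_i)}$ assignments agree with it on $I$. Also $k^{-\omega(d_i)}\le N\mu(d_i)$. Expanding the product gives $\EE X^2\le2^{k+1}|\mathcal F|^2$. Hence $\PP\{W_k(q)\le kN\}\ge\PP\{X>0\}\ge2^{-k-1}$, and $\tau_k(q)\ll N$ by Lemma \ref{L:cover}(b). Since $\tilde q\gg1$ and $\log(w+1)\ll\Sigma$, this proves (b).

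(c) We allow $q=1$ in this part. For a family $\mathbf y$, let $q_{\mathbf y}$ be the product of the $P\,\|\,q$ that divide none of its members. For a single random integer, $\PP\{q_{y}=d\}=\varphi^*(d)/q$. For a family, $q_{\mathbf y}$ is the greatest common divisor of the individual values.

Call a family of size $s\in[k]$ \emph{sufficient} for $(q,k)$ if $S_{k-s}(q_{\mathbf y},N)\ge1$. Call it \emph{critical} if, in addition, no proper nonempty subfamily is sufficient. Let $\pi_s$ be the probability that $(y_1,\dots,y_s)$ is critical. Then $S_k(q,N)=\sum_sN^s\pi_s$. A covering family of size $k$ is sufficient, so it contains a critical one. The upper bound in (c) follows by a union bound.

For the lower bound, use induction on $k$. Choose $s$ with $N^s\pi_s\ge S_k(q,N)/k$, and let $X$ count the $s$-subsets of $[N]$ that index critical families. Then $\EE X\gg S_k(q,N)$.

Suppose that $\mathbf y$ is a proper nonempty subfamily of a critical family, and has size $t$. It is not sufficient, so $S_{k-t}(q_{\mathbf y},N)<1$. If $(\mathbf y,\mathbf z)$ is critical for $(q,k)$, then $\mathbf z$ is critical for $(q_{\mathbf y},k-t)$. Consequently, given a critical $s$-subset and its values, the expected number of critical $s$-subsets meeting it in a prescribed proper nonempty part is less than $1$. Therefore
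\[
\EE X^2\le(\EE X)^2+2^s\,\EE X,\qquad\PP\{X>0\}\gg\min(1,S_k(q,N)).
\]

A critical family $\mathbf y$ of size $k$ covers $q$. If it has size $s<k$, then by induction some $k-s$ of $y_{N+1},\dots,y_{2N}$ cover $q_{\mathbf y}$ with probability $\gg1$. So $\PP\{W_k(q)\le2N\}\gg\min(1,S_k(q,N))$, and \eqref{subsample} replaces $2N$ by $N$. The final assertion of (c) follows from Lemma \ref{L:cover}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:examples}]
The positive part of (a) follows from Theorem \ref{T:main}, Theorem \ref{T:tau}(b) and the bound $\omega(q)\le(1+o(1))\log q/\log\log q$. It implies that a Liouville number with $q_{j+1}\asymp q_j^{\,j}$ lies in every $\mathcal G_k$. The inclusions in (b) follow from $\tau_{k+1}\le\tau_k$.

The counterexamples are built two partial quotients at a time. Suppose that the expansion has been chosen up to a large denominator $q=q_j$, and let $D$ be coprime to $q$. Since $q_{j+1}=aq+q_{j-1}$, we can choose $a\in[D]$ so that $q':=q_{j+1}=Dt$ with $t\le2q$. By Lemma \ref{L:cover}(a),
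\[
\tau_l(D)\le\tau_l(q')\le2q\,\tau_l(D)\quad\text{for every }l.
\]
We then choose the next partial quotient to fix the size of $q'':=q_{j+2}$, and repeat with $q''$ in place of $q$.

For (a), let $D$ be the product of the primes $p\le z:=q^{1/(2k)}$ that do not divide $q$. By the prime number theorem, $\log q'\sim\log D\sim z$ and $\omega(D)\sim z/\log z$. Also $\Sigma(D)\le\sqrt z\log z$. Thus $\log q'\le\Phi_c(q)$, while Theorem \ref{T:tau}(b) gives
\[
\log\tau_k(q')\le\frac{\log q'}k-\Big(\frac{\log k}k+o(1)\Big)\frac{\log q'}{\log\log q'}.
\]
For $c<(\log k)/k$, this means that $\tau_k(q')=o(\Phi_c(q'))$. Choose $q''$ with $\Phi_c(q')/2\le\log q''\le\Phi_c(q')$. The resulting $\alpha$ satisfies the growth condition but is not in $\mathcal G_k$.

For (b), let $D$ be a product of $k+1$ distinct primes in $(q^2,2q^2]$. Then $\log q'\ll\log q=o(\tau_k(q))$. Theorem \ref{T:tau}(a) gives $\tau_{k+1}(q')\ll q^3$ and $\tau_k(q')\gg q^4$. Choose $q''$ with $\log q''\asymp q^3$. By Theorem \ref{T:main}, the resulting $\alpha$ lies in $\mathcal G_k\setminus\mathcal G_{k+1}$.
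\end{proof}

\end{document}
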